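\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\hd}{\dim_\mathrm{H}}
\newcommand{\bd}{\dim_\mathrm{B}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}

\title[Analyticity and non-smoothness of the affinity dimension]{Analyticity and non-smoothness of the affinity dimension for dominated and elliptic iterated function systems}
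\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The affinity dimension of an affine iterated function system depends continuously on the linear parts of the maps. Jurga and Morris proved that the dependence is analytic near irreducible planar systems which strictly preserve a cone and have dimension in $(0,1)\cup(1,2)$. We extend this to dominated systems in $\R^d$ and prove a converse: analyticity fails as soon as one product of the matrices has a pair of non-real eigenvalues at one of the two relevant indices. For orientation-preserving planar systems of dimension less than $2$ this gives a complete classification. The affinity dimension is analytic near such a system if and only if it is $C^\infty$ near it, if and only if the system is dominated and its dimension is not $1$. The same classification holds for the Hausdorff dimension of irreducible, strongly separated systems.
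\end{abstract}

\maketitle

\section{Introduction}

Consider invertible affine contractions $S_i(x)=A_ix+v_i$ of $\R^d$, indexed by $\I=\{1,\dots,N\}$, where $N,d\geq2$. This iterated function system determines a \emph{self-affine set}, the only non-empty compact set with $F=\bigcup_iS_i(F)$. If the maps are similarities with ratios $r_i$ and the pieces $S_i(F)$ are disjoint, then the dimension of $F$ solves $\sum_ir_i^s=1$, and so it is analytic in the ratios. We ask when this survives for general affine maps.

Write $\A=(A_1,\dots,A_N)$, and $A_w=A_{w_1}\cdots A_{w_n}$ for a word $w$ of length $|w|=n$. Let $\sigma_1\geq\dots\geq\sigma_d$ denote singular values. For an integer $k$ with $0\leq k\leq s\leq k+1\leq d$ put $\phi^s=\sigma_1\cdots\sigma_k\sigma_{k+1}^{s-k}$, and put $\phi^s=|\det|^{s/d}$ for $s\geq d$. The sub-additive pressure is
\[
P(\A,s)=\lim_{n\to\infty}\Big(\sum_{|w|=n}\phi^s(A_w)\Big)^{1/n}.
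\]
Let $\mathcal C\subset GL_d(\R)^N$ be the open set of tuples which are contracting in some norm. For $\A\in\mathcal C$, Falconer's \emph{affinity dimension} $\dim\A$ is the root of $P(\A,s)=1$, see \cite{falconer}. In the plane it gives the dimension of $F$ under explicit conditions.

\begin{thm}[B\'ar\'any, Hochman and Rapaport \cite{bhr}]\label{bhr}
Let $d=2$. Suppose that the pieces $S_i(F)$ are pairwise disjoint, and that the matrices $|\det A_i|^{-1/2}A_i$ generate an unbounded group which preserves no finite union of lines. Then $\hd F=\bd F=\dim\A$.
\end{thm}

Feng and Shmerkin \cite{fsh} proved that $\A\mapsto\dim\A$ is continuous, and Morris \cite{morris} found a second proof. Jurga and Morris \cite{jm} proved that it is real analytic near $\A$ when $d=2$, the tuple is irreducible and strictly preserves a cone, and $\dim\A\in(0,1)\cup(1,2)$. Their theorem parallels that of Ruelle \cite{ruelle} for Lyapunov exponents. Obstructions to regularity are also known for Lyapunov exponents, beginning with Halperin's example \cite{st}. Bezerra and Duarte \cite{bd} showed that, for random products in $SL_2(\R)$ with positive exponent but without uniform hyperbolicity, heteroclinic tangencies bound the H\"older exponent by the ratio of the entropy to the Lyapunov exponent. This says nothing when the ratio exceeds one. Our aim is to prove a converse to the theorem of Jurga and Morris with no restriction of that kind.

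List the eigenvalues of a matrix so that $|\lambda_1|\geq\dots\geq|\lambda_d|$. For $1\leq j<d$, the matrix is \emph{$j$-proximal} if $|\lambda_j|>|\lambda_{j+1}|$. It is \emph{$j$-elliptic} if $\lambda_{j+1}=\overline{\lambda_j}\notin\R$ and no other eigenvalue has the same modulus. As in \cite{bg}, let $\D_j$ be the set of \emph{$j$-dominated} tuples, that is, those for which there are $C>0$ and $\theta<1$ with
\[
\sigma_{j+1}(A_w)\leq C\theta^{|w|}\sigma_j(A_w)\quad\text{for all }w.
\]
Let $\E_j$ be the set of tuples for which some product $A_w$ is $j$-elliptic. The sets $\D_j$ and $\E_j$ are open and disjoint. By convention $\D_0$ and $\D_d$ contain all tuples, while $\E_0$ and $\E_d$ are empty. Throughout, \emph{smooth} means $C^\infty$, and \emph{near} a point means on some neighbourhood of it.

\begin{thm}[Main theorem]\label{main}
Let $\A\in\mathcal C$ and suppose that $k<\dim\A<k+1\leq d$ for an integer $k$.
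\begin{enumerate}[(i)]
\item If $\A\in\D_k\cap\D_{k+1}$, then the affinity dimension is analytic near $\A$.
\item If $\A$ lies in the closure of $\E_k\cup\E_{k+1}$, then it is not analytic near $\A$.
\item In case (ii) it is not even smooth near $\A$ if any one of the following holds:
\begin{itemize}
\item $d=2$;
\item $\A$ lies in the closure of $\E_k\cap\E_{k+1}$;
\item for some $j\in\{k,k+1\}$ we have $\A\in\overline{\E_j}$ and one of the $A_i$ is $j$-proximal.
\end{itemize}
\end{enumerate}
If instead $\dim\A\in\{1,\dots,d-1\}$, then the affinity dimension is not $C^1$ near $\A$.
\end{thm}

A planar tuple which strictly preserves a cone lies in $\D_1$, so (i) contains the theorem of \cite{jm}. Part (i) is an application of Ruelle's method, and the substance of the theorem lies in (ii) and (iii).

Avila proved that every tuple in $SL_2(\R)^N$ outside $\D_1$ is a limit of tuples in $\E_1$, see \cite{yoccoz,aby}. This turns Theorem \ref{main} into a classification.

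\begin{cor}\label{planar}
Let $d=2$, and let $\A\in\mathcal C$ have positive determinants and $\dim\A<2$. The following are equivalent.
\begin{enumerate}[(a)]
\item The affinity dimension is analytic near $\A$.
\item The affinity dimension is smooth near $\A$.
\item $\A\in\D_1$ and $\dim\A\neq1$.
\end{enumerate}
\end{cor}

For example, smoothness fails near every such tuple of similarities. For the next corollary fix the translations, and write $F_\B$ for the attractor with linear parts $\B$.

\begin{cor}\label{hausdorff}
Let $\A$ be as in Corollary \ref{planar}. Suppose that its matrices have no common invariant line and that the pieces $S_i(F_\A)$ are pairwise disjoint. If (c) holds, then $\B\mapsto\hd F_\B$ is analytic near $\A$. Otherwise it is not smooth near $\A$.
\end{cor}

Two questions remain open. We do not know whether every tuple lies in $\D_j\cup\overline{\E_j}$ when $d\geq3$, or when $d=2$ and negative determinants are allowed. This statement about matrix products is all that is missing for (i) and (ii) to classify analyticity in general. We also do not know whether smoothness fails in every instance of (ii) when $d\geq3$.

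The use of tangencies in the proof is inspired by \cite{bd}. We use them only after moving the exponent $s$ and the sizes of the matrices to an extreme regime. This is possible because the pressure is holomorphic in these variables, as in the work of Guivarc'h and Le Page \cite{glp} and Peres \cite{peres}, and because regularity in the other variables propagates along holomorphic parameters, as in the separate analyticity theorems of Bernstein and Siciak \cite{siciak}.

\section{Preliminaries}

The constants $C,c>0$ and $\theta\in(0,1)$ may change from line to line, and $\rho$ denotes the spectral radius. Points of a projective space $\PP(V)$ are represented by unit vectors. We use the metric $d(x,x')=\|x\wedge x'\|$ and the rotation invariant probability measure $dx$. Matrices act on $V_l=\wedge^l\R^d$ in the usual way, so that $\|\wedge^lA\|=\sigma_1(A)\cdots\sigma_l(A)$.

Call a tuple \emph{Zariski dense} if it generates a Zariski dense subgroup of $PGL_d$. Zariski dense pairs form an open dense set \cite{bggt}. The semigroup generated by a Zariski dense tuple is also Zariski dense. Hence no finite union of proper non-zero subspaces of $V_l$ is invariant. Moreover, any finite list of conditions $\langle A_wx,y\rangle\neq0$, with non-zero $x,y\in V_l$ and with $l$ allowed to vary, is satisfied by a single word $w$. Finally, some product is $l$-proximal for every $1\leq l<d$, see \cite{bl}.

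\subsection{Propagation of regularity}

Let $\Omega\subset\C^m$ be open and connected, let $J\subset\Omega\cap\R^m$ be a closed cube, and let $K\subset\Omega$ be compact. For a locally bounded family of holomorphic functions $g$ on $\Omega$ there are $C,\kappa>0$ such that
\begin{equation}\label{two}
\sup_K|g|\leq C\big(\sup_J|g|\big)^\kappa .
\end{equation}
This is the two-constants theorem, applied in each variable and then along a chain of polydiscs.

For a continuous function $f$ on a cube, rescaled to be $[-1,1]^D$, let $\hat f(\xi)$, $\xi\in\mathbb Z^D$, be its Chebyshev coefficients, that is, the Fourier coefficients of $f(\cos t_1,\dots,\cos t_D)$. If $f$ is smooth near the cube, they decay faster than any power of $|\xi|$. If $f$ is analytic near the cube, they decay exponentially. Conversely, these rates imply smoothness, respectively analyticity, inside the cube, with uniform bounds.

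\begin{lma}\label{propagate}
Let $U\subset\R^D$ be open, and let $f:U\times\Omega\to\C$ be continuous and holomorphic in the second variable. Suppose that $f(\cdot,z)$ is smooth for $z\in J$, with every derivative locally bounded on $U\times J$. Then $f$ is smooth on $U\times\Omega$. If $f$ is real analytic near $U\times J$ in $\R^{D+m}$, then it is real analytic on $U\times\Omega$.
\end{lma}

\begin{proof}
Fix a closed cube in $U$. The coefficients $\hat f(\xi,z)$ form a locally bounded family of holomorphic functions of $z$, and they have the appropriate decay uniformly on $J$. By \eqref{two} they have the same type of decay uniformly on compact subsets of $\Omega$. Locally in $z$, the Chebyshev series therefore converges with all derivatives, respectively converges on a complex neighbourhood of the cube.
\end{proof}

\subsection{Perturbation theory}

For a compact metric space $X$, let $\|\cdot\|_\alpha$ be the norm of the H\"older space $C^\alpha(X)$. Let $\tn{L}$ be the norm of an operator from $C^\alpha(X)$ to $C^0(X)$. An operator has a \emph{spectral gap} if it has an algebraically simple eigenvalue $\Lambda$ and the rest of its spectrum lies in a disc about $0$ of radius less than $|\Lambda|$. By Hennion's theorem \cite{hennion}, an inequality
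\begin{equation}\label{ly}
\|L^{n_0}f\|_\alpha\leq\beta^{n_0}\|f\|_\alpha+C_0\|f\|_\infty
\end{equation}
implies that the essential spectral radius of $L$ is at most $\beta$.

\begin{prop}[Keller and Liverani \cite{kl}]\label{kl}
Fix $n_0,\beta,C_0$, and consider the operators which satisfy \eqref{ly} and have norm at most $C_0$ on both $C^\alpha(X)$ and $C^0(X)$. Suppose that one of them, $L_0$, has a spectral gap with leading eigenvalue $\Lambda_0>\beta$ and eigenprojection $\Pi_0$. Then every such $L$ with $\tn{L-L_0}$ small enough has a spectral gap, and
\[
L^n=\Lambda^n(\Pi+O(\theta^n))\quad\text{on }C^\alpha(X),
\]
with uniform constants and with $\Pi$ uniformly bounded. As $\tn{L-L_0}\to0$ we have $\Lambda\to\Lambda_0$ and $\tn{\Pi-\Pi_0}\to0$.
\end{prop}

\subsection{Transfer operator}

Let $X=\prod_{l=1}^d\PP(V_l)$. For $a\in\C^d$ write $|Ax|^a=\prod_l\|Ax_l\|^{a_l}$ and $\|A\|^a=\prod_l\|\wedge^lA\|^{a_l}$. Given weights $p\in\C^N$, put $p_w=p_{w_1}\cdots p_{w_n}$ and
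\[
Lf(x)=\sum_ip_i|A_ix|^af(A_ix),\qquad Z_n=\int L^n\one\,dx .
\]
If $a$ and $p$ have non-negative entries, then $Z_n\asymp\sum_{|w|=n}p_w\|A_w\|^a$, and we define $\Lambda(\A,a,p)=\lim Z_n^{1/n}$. For $k\leq s\leq k+1$ we have
\[
P(\A,s)=\Lambda(\A,a(s),\one),\qquad a(s)=(k+1-s)e_k+(s-k)e_{k+1},
\]
where the $e_l$ are the standard basis vectors and $e_0=0$.

The next proposition adapts the argument of Guivarc'h and Le Page \cite{glp}, which builds on Furstenberg's martingale. We include a proof because we need several exterior powers at once, some with exponent zero.

\begin{prop}\label{gap}
Let $a,p\geq0$, and suppose that the matrices $A_i$ with $p_i>0$ form a Zariski dense tuple.
\begin{enumerate}[(a)]
\item For all small $\alpha>0$, the operator $L$ has a spectral gap on $C^\alpha(X)$. Its leading eigenvalue is $\Lambda=\Lambda(\A,a,p)$, with a positive eigenfunction which depends only on the $x_l$ with $a_l>0$. For $1\leq l<d$,
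\begin{equation}\label{ecc}
\sum_{|w|=n}p_w\|A_w\|^a\Big(\frac{\sigma_{l+1}(A_w)}{\sigma_l(A_w)}\Big)^\alpha\leq C(\theta\Lambda)^n.
\end{equation}
\item Near $(\A,a,p)$ in $GL_d(\R)^N\times\C^d\times\C^N$, the formula $\Lambda=\lim Z_{n+1}/Z_n$ extends $\Lambda$ to a continuous function which is holomorphic in $(a,p)$. Uniformly there, $Z_n=\Lambda^n(c_*+O(\theta^n))$ for a function $c_*$ with $|c_*|\asymp1$.
\end{enumerate}
\end{prop}

\begin{proof}
Until the last paragraph we discard the letters with $p_i=0$.

\emph{Step 1: the eigenfunction.} Let $L'$ be the operator associated with the transposed tuple. The Schauder--Tychonoff theorem gives a probability measure $\nu$ on $X$ and a number $\Lambda>0$ with $\int L'f\,d\nu=\Lambda\int f\,d\nu$ for all continuous $f$. Put
\[
K(x,y)=\prod_{l:\,a_l>0}|\langle x_l,y_l\rangle|^{a_l},\qquad h(x)=\int K(x,y)\,d\nu(y).
\]
Then $Lh=\Lambda h$. Given $x\in X$ and $y\in\operatorname{supp}\nu$, some word satisfies $K(A_wx,y)>0$. Thus $h(A_wx)>0$, and hence $h(x)>0$. It follows that $L^n\one\asymp\Lambda^n$, so $\Lambda=\Lambda(\A,a,p)$.

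The probabilities $P_i(x)=p_i|A_ix|^ah(A_ix)/(\Lambda h(x))$ are continuous and bounded below. The probability measures $\nu_x=K(x,\cdot)\nu/h(x)$ depend continuously on $x$ in total variation, and
\begin{equation}\label{stat}
\nu_x\leq C\nu,\qquad \nu_x=\sum_iP_i(x)\,(A_i^T)_*\nu_{A_ix}.
\end{equation}

We claim that $\nu\{y_l\in H\}=0$ for every proper subspace $H\subset V_l$. Otherwise consider subspaces of the least dimension in which positive mass occurs. Their pairwise intersections are null, so only finitely many have mass above any given positive number. The function $(x,H)\mapsto\nu_x\{y_l\in H\}$ is not identically zero, because $\int K(x,y)\,dx>0$. It therefore attains a positive maximum, and only finitely many $H$ occur at maximum points. By \eqref{stat} this finite family is invariant under every $(A_i^T)^{-1}$, which is impossible.

\emph{Step 2: random products.} Start at $x$, and at each step choose the letter $i$ with probability $P_i$ evaluated at the current point. Let $M_n=A_{i_n}\cdots A_{i_1}$. By \eqref{stat}, $\mu_n=(M_n^T)_*\nu_{M_nx}$ is a martingale. It converges almost surely to a random measure $\mu_\infty$ with mean $\nu_x$. Bounded martingales have square-summable increments, and any fixed word $v$ is chosen next with probability bounded below. So almost surely $(M_n^TA_v^T)_*\nu_{A_vM_nx}\to\mu_\infty$ for every $v$.

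Fix $l<d$, and let $(M,x_\infty)$ be a limit point of $(\wedge^lM_n/\|\wedge^lM_n\|,\,M_nx)$. By the claim, the $l$th marginal of $\mu_\infty$ is the image of $\nu_{A_vx_\infty}$ under $y\mapsto M^TA_v^Ty_l$, for every $v$. Let $W$ be a product which is proximal at all indices, and let $u^*\in\PP(V_l)$ be the attracting point of $W^T$. Choose $v_0$ with $M^TA_{v_0}^Tu^*\neq0$, take $A_v=W^rA_{v_0}$, and let $r\to\infty$. This shows that the marginal is a point mass, say at $y_\infty$. Taking $v$ empty and using the claim again, we find that $M^T$ has range $y_\infty$.

The law of $y_\infty$ is a marginal of $\nu_x$, so it charges no hyperplane. Hence for each non-zero $z\in V_l$, almost surely,
\begin{equation}\label{as}
\sigma_{l+1}(M_n)/\sigma_l(M_n)\to0\qquad\text{and}\qquad\inf_n\|M_nz\|/\|\wedge^lM_n\|>0.
\end{equation}

\emph{Step 3: contraction.} Extend the Markov chain to the compact space of points $(x,z,z',\zeta)\in X\times\PP(V_l)^2\times\PP(\wedge^2V_l)$, and consider the additive functional
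\[
S_n=\log\frac{\|M_n\zeta\|}{\|M_nz\|\,\|M_nz'\|}.
\]
By \eqref{as}, $S_n\to-\infty$ almost surely from every starting point. Sums of a bounded stationary sequence can tend to $-\infty$ almost surely only if the mean is negative \cite{kesten}. So $S_1$ has negative mean under every stationary measure. The Krylov--Bogolyubov argument then gives an $n$ with $\sup\EE S_n<0$, where the supremum is over starting points. For this $n$ and all small $\alpha$ we have $\sup\EE e^{\alpha S_n}<1$. By the Markov property, for all $n$,
\begin{equation}\label{contract}
\sup_{x,z,z',\zeta}\ \sum_{|w|=n}p_w|A_wx|^a\Big(\frac{\|A_w\zeta\|}{\|A_wz\|\,\|A_wz'\|}\Big)^\alpha\leq C(\theta\Lambda)^n .
\end{equation}
Summing over $\zeta$ in a basis and integrating in $x$ gives \eqref{ecc}. When $\zeta$ is the line through $z\wedge z'$, the ratio in \eqref{contract} equals $d(A_wz,A_wz')/d(z,z')$. Since the weights are Lipschitz in $x$, we obtain \eqref{ly} for some $n_0$ and some $\beta<\Lambda$.

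\emph{Step 4: the spectrum.} By Hennion's theorem and $L^n\one\asymp\Lambda^n$, the spectral radius of $L$ is $\Lambda$, and the spectrum of modulus $\Lambda$ consists of isolated semisimple eigenvalues. Suppose that $L(fh)=\omega\Lambda fh$, where $|\omega|=1$ and $f\neq0$ is continuous. Let $x$ maximise $|f|$. Since $\omega f(x)=\sum_iP_i(x)f(A_ix)$, induction gives $f(A_wx)=\omega^{|w|}f(x)$ for all $w$.

Fix a letter $i$. Choose $v$ so that both $A_vx$ and $A_iA_vx$ lie in the basin of the attracting point $u\in X$ of $W$. Applying powers of $W$ to these two points gives $|f(u)|=\max|f|$ and $f(u)=\omega f(u)$. So $\omega=1$, and no non-zero eigenfunction vanishes at $u$. The eigenspace is therefore spanned by $h$. This proves (a).

For fixed $n$ the left side of \eqref{contract}, with absolute values inserted, is continuous in $(\A,a,p)$. Hence \eqref{ly} holds uniformly for nearby parameters, including complex $a$ and $p$. The operator $L$ is continuous in the parameters for $\tn{\cdot}$, so Proposition \ref{kl} gives the expansion of $Z_n$. The rest of (b) follows because $Z_{n+1}/Z_n$ converges uniformly.
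\end{proof}

\section{Proofs of results}

We first deal with dominated tuples. For the converse, we show that regularity of the affinity dimension forces regularity of $\Lambda$ for all weights. We then show that $\Lambda$ is not smooth if there is an elliptic product and one proximal matrix carries almost all of the weight. If one of the $A_i$ is proximal, this is already a contradiction. If it is elliptic, we make its angle rational and extract a planar system, in which a large exponent concentrates the weight on one proximal matrix.

\subsection{Analyticity in the dominated case}

\begin{lma}\label{dominated}
If $\A\in\D_k\cap\D_{k+1}$ and $k<s<k+1$, then $P$ is analytic near $(\A,s)$.
\end{lma}

\begin{proof}
Let $j\in\{k,k+1\}$. By \cite{bg}, the cocycle $\wedge^j\A$ has a dominated splitting with a one-dimensional dominating bundle; this is trivial if $j\in\{0,d\}$. The fibres of that bundle form a compact set $K\subset\PP(V_j)$ with $A_iK\subset K$ and $\|A_wx\|\geq c\|\wedge^jA_w\|$ for all $x\in K$ and all $w$. For small $\epsilon$, the last inequality persists on the closed $\epsilon$-neighbourhood $K_\epsilon$ of $K$ in complex projective space. By domination, $A_w$ is then $C\theta^{|w|}$-Lipschitz on $K_\epsilon$.

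Hence there is $r$ such that, for every complex tuple $\B$ close to $\A$, all products of length $r$ are $\frac12$-Lipschitz self-maps of $K_\epsilon$. For $\omega\in\I^{\mathbb N}$ the limit $\pi_\B(\omega)=\lim_nB_{\omega_1\cdots\omega_{nr}}x$ does not depend on $x\in K_\epsilon$. It is holomorphic in $\B$, it is uniformly H\"older in $\omega$, and $\pi_\B(i\omega)=B_i\pi_\B(\omega)$. Let $Q$ be the complex quadratic form extending $\|\cdot\|^2$, and define
\[
\psi^j_\B(i\omega)=\tfrac12\log\big(Q(B_ix)/Q(x)\big),\qquad x=\pi_\B(\omega),
\]
using the principal branch, which is possible when $\epsilon$ is small. These functions are bounded in a H\"older space and pointwise holomorphic in $\B$. So $\B\mapsto\psi^j_\B$ is holomorphic as a map into that space.

For real $\B$, contraction gives $\|B_wx\|\asymp\|B_wx'\|$ for all real $x,x'\in K_\epsilon$. These points span $V_j$, so the Birkhoff sums of $\psi^j_\B$ equal $\log\|\wedge^jB_w\|+O(1)$. Thus $\log P(\B,s)$ is the topological pressure of $(k+1-s)\psi^k_\B+(s-k)\psi^{k+1}_\B$. Topological pressure is analytic on H\"older potentials over the full shift \cite{thermo}.
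\end{proof}

\subsection{Regularity of the weighted pressure}

\begin{lma}\label{weights}
Let $\A\in\mathcal C$ and $s_0=\dim\A<d$.
\begin{enumerate}[(a)]
\item If the affinity dimension is $C^1$, smooth or analytic near $\A$, then $P$ has the same property near $(\A,s_0)$.
\item Suppose that it is smooth (respectively analytic) near $\A$, that $k<s_0<k+1$, and that $(A_1,A_2)$ is Zariski dense. Then $(\B,s,p)\mapsto\Lambda(\B,a(s),p)$ is smooth (respectively analytic) near $(\A,s,p)$ for every $s\in[k,k+1]$ and every $p\geq0$ with $p_1p_2>0$.
\end{enumerate}
\end{lma}

\begin{proof}
Put $D(\B,\tau)=\dim(e^\tau\B)$. Since $\phi^s$ is homogeneous of degree $s$, we have $\log P(\B,D)=-\tau D$. Since $\log P(\A,\cdot)$ is Lipschitz, $|\tau|D(\A,\tau)\leq C|D(\A,\tau)-s_0|$. As $s_0>0$, this gives $\partial_\tau D(\A,0)\neq0$. Solving $D=s$ by the implicit function theorem, we get $\log P(\B,s)=-s\,\tau(\B,s)$, which proves (a).

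For positive $p$ and $s$ we have $\Lambda(\B,a(s),p)=P((p_i^{1/s}B_i)_i,s)$, so (b) holds at $(s_0,\one)$. Join this point to $(s,p)$ by a segment. By Proposition \ref{gap}(b) and compactness, Lemma \ref{propagate} applies with $U$ a neighbourhood of $\A$ and $\Omega$ a complex neighbourhood of the segment.
\end{proof}

\subsection{Singularities caused by tangencies}

\begin{prop}\label{rough}
Let $b$ be an odd positive integer. Let $\B(t)$ be an analytic family of irreducible tuples of invertible linear maps of a Euclidean space $V$, with $t$ in an open interval $I$. Suppose that:
\begin{enumerate}[(a)]
\item uniformly on $I$ we have
\[
Z_n(t):=\sum_{|w|=n}\int\|B_w(t)x\|^b\,dx=\Lambda(t)^n(c_*(t)+O(\theta^n)),
\]
where $\Lambda>0$ and $c_*\asymp1$;
\item some product $E(t)$ is $1$-elliptic for all $t$, and the argument of its leading eigenvalues is not constant;
\item for some $\vartheta\in(0,1)$ and all $t$,
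\[
|\lambda_2(B_1(t))|<\vartheta\rho(B_1(t))\qquad\text{and}\qquad\Lambda(t)<\vartheta^{-1/(2b+2)}\rho(B_1(t))^b.
\]
\end{enumerate}
Then $\Lambda$ is not $C^{b+1}$ on $I$.
\end{prop}

\begin{proof}
\emph{Step 1: a tangency.} Let $\varrho(t)$ be the leading eigenvalue of $B_1(t)$. Choose a corresponding eigenvector $u(t)$ and eigencovector $u^*(t)$ analytically, with $u^*(u)=1$. Let $\rho(E)e^{i\varphi}$ be a leading eigenvalue of $E$, with eigenprojection $\Pi$, and choose $t_1$ with $\varphi'(t_1)\neq0$. By irreducibility there are words $v',v''$ such that $z=u^*(B_{v'}\Pi B_{v''}u)$ is non-zero at $t_1$. In the $C^1$ norm near $t_1$,
\[
\rho(E)^{-n}u^*(B_{v'}E^nB_{v''}u)=2\operatorname{Re}(ze^{in\varphi})+O(\theta^n).
\]
For large $n$ this function has a simple zero. After translating $t$, we thus have a word $v$ such that $\gamma=u^*(B_vu)$ satisfies $\gamma(0)=0$ and $\gamma'(0)\neq0$.

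Suppose that $\Lambda$ is $C^{b+1}$. Rescale the matrices so that $\Lambda(0)=1$, and put $\rho_0=|\varrho(0)|\leq1$. For large $m$ define
\[
\tau=\vartheta^m,\qquad n=\lfloor\tau^{-1/(b+1)}\rfloor,\qquad H=1^mv1^m.
\]
Note that $n\tau\to0$. By (c) and Cauchy's estimates, uniformly near $0$,
\begin{equation}\label{valley}
B_H=\varrho^{2m}(\gamma\,u\otimes u^*+R),\qquad\|R\|+\|R'\|=o(\tau).
\end{equation}

\emph{Step 2: an upper bound.} Let $|t|\leq2\tau$ and $1\leq\ell\leq n$. Then $\Lambda(t)^\ell\asymp1$, so $\sum_{|w|=\ell}\|B_w(t)\|^b\leq C$. The $i$th derivative of $B_w$ is a sum of $\ell^i$ terms. Each term is a product of at most $i+1$ undifferentiated blocks and at most $i$ bounded factors. By Minkowski's inequality,
\begin{equation}\label{deriv}
\Big(\sum_{|w|=\ell}\|B_w^{(i)}(t)\|^b\Big)^{1/b}\leq C\ell^i\qquad(0\leq i\leq b+1).
\end{equation}
Put $g_w(t)=\langle B_w(t)x,y\rangle$. Up to a fixed positive factor, which we ignore, $Z_\ell=\sum_{|w|=\ell}\iint|g_w|^b\,dx\,dy$. Since $b$ is odd, an analytic function $g\not\equiv0$ satisfies, in the sense of distributions, $(|g|^b)^{(i)}=\operatorname{sgn}(g)(g^b)^{(i)}$ for $i\leq b$, and
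\[
(|g|^b)^{(b+1)}=\operatorname{sgn}(g)(g^b)^{(b+1)}+2\,b!\sum_{g(t)=0}|g'(t)|^b\delta_t .
\]
By \eqref{deriv} and H\"older's inequality, on $[-2\tau,2\tau]$ we therefore have $Z_\ell^{(i)}=O(\ell^i)$ for $i\leq b$, and
\begin{equation}\label{measure}
Z_n^{(b+1)}=2\,b!\,\eta+O(n^{b+1}),\qquad\eta:=\sum_{|w|=n}\iint\sum_{g_w(t)=0}|g_w'(t)|^b\delta_t\,dx\,dy.
\end{equation}
The measure $\eta$ is positive, so the contributions of different words cannot cancel.

Choose $\ell=O(m)$ with $\theta^\ell\leq\tau^b$, where $\theta$ is as in (a), and put $G=\Lambda^{n-\ell}$. Then $Z_n=Z_\ell G+O(\tau^b)$, and $G^{(i)}=O(n^i)$ for $i\leq b+1$. Let $\chi\geq0$ be a smooth function which equals $1$ on $[-\tau,\tau]$, is supported in $(-2\tau,2\tau)$, and has $\chi^{(i)}=O(\tau^{-i})$. Integration by parts gives
\begin{align*}
\int Z_n\chi^{(b+1)}&=-\int Z_\ell^{(b)}G\chi'+\sum_{i<b}\binom bi\int\big(Z_\ell^{(i)}G^{(b-i)}\big)'\chi+O(1)\\
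&=O(m^b+\tau n^{b+1}).
\end{align*}
Since $\tau n^{b+1}\leq1$, comparison with \eqref{measure} yields
\begin{equation}\label{upper}
\eta([-\tau,\tau])\leq Cm^b.
\end{equation}

\emph{Step 3: a lower bound.} Give a word $w$ the weight $\|B_w(0)\|^b$. By submultiplicativity, the words of each length have total weight at least $1$. Call a word of length at most $n$ \emph{good} if it does not contain $H$ as a subword and
\[
\sup_{|t|\leq\tau}\|B_w'(t)\|\leq C_1n\|B_w(0)\|.
\]
The supremum is at most $\|B'_w(0)\|+\int_{-\tau}^\tau\|B_w''\|$. By \eqref{deriv}, the words of a given length which violate this inequality have total weight at most $(C/C_1)^b$. Those containing $H$ have total weight at most $Cn\|B_H(0)\|^b\leq Cn\tau^b$, by \eqref{valley}. So if $C_1$ and $m$ are large, the good words of each length up to $n$ have total weight at least $\frac12$.

By irreducibility and compactness there is $r$ such that, for every $\zeta\in V$, there are words $v',v''$ of length at most $r$ with
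\begin{equation}\label{connect}
|\langle B_{v'}u,\zeta\rangle|\geq c\|\zeta\|,\qquad|u^*(B_{v''}\zeta)|\geq c\|\zeta\|\qquad\text{at }t=0.
\end{equation}
We may take both to have length exactly $r$, by appending letters $1$ to $v'$ and prefixing them to $v''$.

Let $w',w''$ be good words with $|w'|+|w''|=n-|H|-2r$. On a set of pairs $(x,y)$ of measure at least $\frac14$ we have $\|B_{w''}(0)x\|\geq c\|B_{w''}(0)\|$ and $\|B_{w'}(0)^Ty\|\geq c\|B_{w'}(0)\|$. For such a pair, use \eqref{connect} to choose $v''$ for the vector $B_{w''}(0)x$ and $v'$ for the vector $B_{w'}(0)^Ty$. Put $w=w'v'Hv''w''$. By \eqref{valley} and goodness, on $[-\tau,\tau]$,
\[
g_w=\varrho^{2m}\|B_{w'}(0)\|\,\|B_{w''}(0)\|\,(\gamma\psi+e),
\]
where $|\psi|\asymp1$, $\psi'=O(n)$, $e=o(\tau)$ and $e'=o(n\tau)$. The function $\gamma\psi+e$ changes sign on $[-\tau,\tau]$, and its derivative $\gamma'\psi+O(n\tau)$ is bounded away from zero. Also $\varrho(t)^{2m}\asymp\rho_0^{2m}$ there. Hence $g_w$ has a zero $t\in[-\tau,\tau]$ with
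\[
|g_w'(t)|\geq c\rho_0^{2m}\|B_{w'}(0)\|\,\|B_{w''}(0)\| .
\]

For given $(w,x,y)$, such a decomposition is determined by $|w'|$. Two possible values of $|w'|$ differ by less than $|H|+r$, since otherwise one of the words $w''$ would contain $H$. So each $(w,x,y)$ arises $O(m)$ times. There are at least $n/2$ choices of $|w'|$, and summing over all of them gives
\[
\eta([-\tau,\tau])\geq c\,\frac nm\,\rho_0^{2mb}.
\]
By (c), $\vartheta^{-1/(b+1)}\rho_0^{2b}>1$. The right side therefore grows exponentially in $m$, which contradicts \eqref{upper}.
\end{proof}

\subsection{Elliptic generators}

For $q\geq3$ let $O_q$ be the rotation of $\R^2$ by $\pi/q$. For $M\in GL_2(\R)$ and $b>0$ put
\[
G_q(M,b)=\lim_{n\to\infty}\Big(\sum_{0\leq i_1,\dots,i_n<q}\|O_q^{i_1}M\cdots O_q^{i_n}M\|^b\Big)^{1/n}.
\]
Call $M$ \emph{$q$-aligned} if one of the matrices $O_q^iM$ is symmetric and $1$-proximal, and one of the matrices $O_q^iM^2$ is $1$-elliptic.

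Every non-empty open subset of $GL_2(\R)$ contains a $q$-aligned matrix for all large $q$. Indeed, take a matrix in it which is not a similarity, write it as a rotation times a symmetric matrix, and round the angle to a multiple of $\pi/q$. For the resulting $M$, the trace of $RM^2$ vanishes for some rotation $R$, and $\det M^2>0$. Rounding $R$ gives the second condition.

If $M$ is $q$-aligned, then $(O_q^iM)_{0\leq i<q}$ is Zariski dense. The group it generates contains $O_q$ and a proximal matrix, so it is infinite in $PGL_2$ and preserves no set of one or two points of the complex projective line.

\begin{lma}\label{aligned}
Let $M_0$ be $q$-aligned and let $b_0>0$. There is no neighbourhood of $(M_0,b_0)$ on which $G_q$ is smooth in $M$ with all $M$-derivatives locally bounded.
\end{lma}

\begin{proof}
Otherwise Proposition \ref{gap}(b) and Lemma \ref{propagate}, applied in the variable $b$, show that $G_q$ is smooth near $(M_0,b)$ for every $b>0$.

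Let $W=O_q^{i_0}M_0$ be symmetric and $1$-proximal. Up to signs and order, the tuple at $M_0$ is $(O_q^iW)_{0\leq i<q}$. Write $W=DSD$, where $D=|W|^{1/2}$ and $S$ is orthogonal. Conjugation by $D$ turns $O_q^iW$ into $DO_q^iDS$. This matrix has norm $\rho(W)$ if $i=0$. Otherwise its norm is strictly smaller, because $O_q^i$ moves the leading eigenline of $D$. Hence
\[
G_q(M_0,b)\leq\rho(W)^b(1+q\theta^b)
\]
with $\theta<1$ independent of $b$. For a large odd $b$, condition (c) of Proposition \ref{rough} therefore holds at $M_0$, with $O_q^{i_0}M$ in the role of $B_1$. By continuity it holds near $M_0$.

Condition (a) and irreducibility also hold near $M_0$. For each $i$, the rational function $\operatorname{tr}(O_q^iM^2)/\det M$ is not constant, so (b) holds along some short segment through $M_0$. Proposition \ref{rough} now contradicts smoothness.
\end{proof}

\begin{prop}\label{generator}
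Let $\A\in\mathcal C$ with $k<\dim\A<k+1\leq d$, and suppose that $A_1$ is $j$-elliptic for some $j\in\{k,k+1\}$. Then the affinity dimension is not analytic near $\A$. If $d=2$, it is not smooth near $\A$.
\end{prop}

\begin{proof}
Suppose otherwise. Below, \emph{regular} means smooth if $d=2$ and analytic if $d\geq3$. All our assumptions are open, so we may perturb $\A$. In particular we may assume that $(A_1,A_2)$ is Zariski dense.

\emph{Step 1: coordinates.} Conjugate $\A$ so that $A_1$ is block diagonal with blocks of sizes $j-1$, $2$, $d-j-1$, in order of decreasing modulus of eigenvalues, and so that the middle block is a multiple of a rotation $R$. Let $j'$ be the other element of $\{k,k+1\}$. The leading spectral subspaces of $A_1$ in $V_j$ and in $V_{j'}$ are
\[
E=e_1\wedge\dots\wedge e_{j-1}\wedge\operatorname{span}(e_j,e_{j+1}),\qquad E'=\R\,e_1\wedge\dots\wedge e_{j'}.
\]
Let $\Pi$ be the pair of coordinate projections onto them.

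Perturb $A_2$ so that its leading principal minors $\Delta_l$ are non-zero, and put $\Delta_0=1$. The compression of $A_2$ to $E'$ is $\Delta_{j'}$. Its compression $M$ to $E\cong\R^2$ is $\Delta_{j-1}$ times the Schur complement of the leading $(j-1)\times(j-1)$ block in the leading $(j+1)\times(j+1)$ block. So $M$ is invertible, and it is an invertible affine function of the middle $2\times2$ block of $A_2$.

After a further perturbation we may assume, for some large prime $q$, that $R$ is a power of $O_q$ other than $\pm\mathrm{Id}$ and that $M=M_0$ is $q$-aligned. From now on only the middle block of $A_2$ varies, and we use $M$ as its coordinate.

Let $b=1-|s-j|$ be the exponent of $V_j$ in $a(s)$. We take $b$ near $\frac12$. For a pair $g=(g^+,g^-)$ of linear maps of $V_j$ and $V_{j'}$, define an operator on functions on $\PP(V_j)\times\PP(V_{j'})$ by
\[
T_gf(x,x')=\|g^+x\|^b\|g^-x'\|^{1-b}f(g^+x,g^-x'),
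\]
with value zero where the weight vanishes. Put
\[
g_1=\Big(\frac{\wedge^jA_1}{\rho(\wedge^jA_1)},\frac{\wedge^{j'}A_1}{\rho(\wedge^{j'}A_1)}\Big),\qquad g_2=(\wedge^jA_2,\wedge^{j'}A_2).
\]
Then $g_1^\ell=g_1^\ell\Pi+O(\theta^\ell)$, and up to signs $g_1^\ell\Pi$ has period $q$ in $\ell$. Define
\[
\LL_z=(1-z)\sum_{\ell\geq0}z^\ell\,T_{g_1^\ell g_2}\quad(|z|<1),\qquad\LL_1=\frac1q\sum_{\ell<q}T_{g_1^\ell\Pi g_2}.
\]
Put $Y_n(z)=\int\LL_z^n\one\,dx\,dx'$, and $\Gamma(M,b,z)=\lim Y_n(z)^{1/n}$ for $0<z\leq1$.

Consider a product $g$ occurring in $\LL_1^n$. Its first component is $\pm R^{\ell_1}M\cdots R^{\ell_n}M$ composed with a fixed projection onto $E$. Its second component has rank one and norm comparable to $|\Delta_{j'}|^n$. Hence
\begin{equation}\label{limit}
\Gamma(M,b,1)=q^{-1}|\Delta_{j'}|^{1-b}G_q(M,b).
\end{equation}
By Lemma \ref{aligned}, we reach a contradiction if we show that $\Gamma(M,b,1)$ is smooth in $M$ near $(M_0,\frac12)$, with locally bounded derivatives.

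\emph{Step 2: $\Gamma$ is regular near $(M_0,\frac12,z)$ when $0<z<1$.} For $y>0$, the operator $zT_{g_1}+yT_{g_2}$ is the transfer operator for a choice of weights supported on the letters $1,2$. By Lemma \ref{weights}(b), its leading eigenvalue $\Lambda$ is regular in $(M,b,z,y)$. We have $cy\leq\Lambda\leq z+Cy$, and $\log\Lambda$ is convex in $\log y$. So $\Lambda=1$ has a unique solution $y$, at which $\partial_y\Lambda>0$. This solution is regular in $(M,b,z)$.

Let $h>0$ be the corresponding eigenfunction. Then $h=y\sum_\ell z^\ell T_{g_1}^\ell T_{g_2}h$. So the positive function $T_{g_2}h$ is an eigenfunction of $\LL_z$ with eigenvalue $(1-z)/y$, and therefore $\Gamma=(1-z)/y$ is regular.

\emph{Step 3: the case $d=2$.} Here $\Pi$ is the identity, so
\[
\LL_z=\sum_{\ell<q}c_\ell(z)T_{g_1^\ell g_2},\qquad c_\ell(z)=\frac{z^\ell}{1+z+\dots+z^{q-1}}.
\]
This is a transfer operator for the Zariski dense tuple $(R^\ell M)_{\ell<q}$, with weights which are positive and holomorphic at each $z\in(0,1]$. Proposition \ref{gap}(b) and Lemma \ref{propagate}, applied in the variables $(b,z)$, show that $\Gamma$ is smooth near $(M_0,\frac12,1)$. This is the required contradiction. From now on $d\geq3$.

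\emph{Step 4: a uniform spectral gap in a sector.} Fix a small $\alpha<\frac15$. Put $\phi(g)=\|g^+\|^b\|g^-\|^{1-b}$, and let $\delta(g)$ be the larger of the two ratios $\|\wedge^2g^\pm\|/\|g^\pm\|^2$. Then
\begin{equation}\label{Tg}
\|T_gf\|_\alpha\leq C\phi(g)\big(\delta(g)^\alpha\|f\|_\alpha+\|f\|_\infty\big),\qquad\tn{T_g-T_{\tilde g}}\leq C\|g-\tilde g\|^\alpha,
\end{equation}
the latter for $g,\tilde g$ in a bounded set. For the first inequality, note that the weight has $\alpha$-H\"older norm $O(\phi(g))$. Bound the smaller of its values at two points by their geometric mean, and use
\[
(\|g^+x\|\,\|g^+\tilde x\|)^{b/2}\,d(g^+x,g^+\tilde x)^\alpha\leq\|g^+\|^{b-2\alpha}\|\wedge^2g^+\|^\alpha d(x,\tilde x)^\alpha
\]
together with its analogue for $g^-$. The second inequality holds because the homogeneous extension of $f$ of bidegree $(b,1-b)$ is $\alpha$-H\"older on bounded sets.

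Let $D_\ell=T_{g_1^\ell g_2}-T_{g_1^\ell\Pi g_2}$, but add to $D_0$ the operator $\sum_{i<q}\frac{c_i(z)-1/q}{1-z}T_{g_1^i\Pi g_2}$, which is holomorphic near $z=1$. Then
\begin{equation}\label{split}
\LL_z=\LL_1+(1-z)\sum_{\ell\geq0}z^\ell D_\ell,\qquad\tn{D_\ell}\leq C\theta^\ell,
\end{equation}
and the $D_\ell$ are uniformly bounded on $C^\alpha$ and on $C^0$.

The function $\LL_1f$ depends only on the restriction of $f$ to $\PP(E)\times\PP(E')$, where $\LL_1$ acts as a multiple of the transfer operator of $(R^\ell M)_{\ell<q}$. The two operators have the same non-zero spectrum, with multiplicities. By Proposition \ref{gap}, $\LL_1$ has a spectral gap at $(M_0,\frac12)$, say with leading eigenvalue $\Gamma_0$, and $Y_n(1)\asymp\Gamma_0^n$.

For $0<r\leq1$, the operator $\LL_r^n$ is an average of operators $T_g$. Let $I_n(r)$ be the corresponding average of $\phi(g)\delta(g)^\alpha$, which we set to zero where $\phi(g)=0$. For fixed $n$, it is continuous in $(M,b,r)$, including at $r=1$. By \eqref{ecc} and the description of the products in Step 1, we have $I_n(1)\leq C(\theta\Gamma_0)^n$ at $(M_0,\frac12)$. By \eqref{Tg},
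\[
\|\LL_z^nf\|_\alpha\leq\Big(\frac{|1-z|}{1-|z|}\Big)^n\big(CI_n(|z|)\|f\|_\alpha+C_n\|f\|_\infty\big).
\]
Fix $n$ large, and then choose $\epsilon_0$ small. We obtain \eqref{ly} with $\beta<\Gamma_0$, uniformly for $(M,b)$ near $(M_0,\frac12)$ and $z\in S\cup\{1\}$, where
\[
S=\{1-\epsilon:\ 0<|\epsilon|<\epsilon_0,\ |\arg\epsilon|<\epsilon_0\}.
\]
By \eqref{Tg} and \eqref{split}, Proposition \ref{kl} applies once these neighbourhoods are small enough. So $\Gamma$ extends to a bounded holomorphic function of $z\in S$. Uniformly in these parameters, $\LL_1^n$ has norm $O(\Gamma(M,b,1)^n)$ on $C^\alpha$, and hence on $C^0$ by positivity. Also $Y_n(1)\asymp\Gamma(M,b,1)^n$ and, for large $n$,
\begin{equation}\label{ratio}
F_n:=Y_{n+1}/Y_n=\Gamma+O(\theta^n)\qquad\text{on }S\cup\{1\}.
\end{equation}

\emph{Step 5: extension of $F_n$ across $z=1$.} Expand $\LL_z^n\one$ using \eqref{split}, and consider a term containing $D_{\ell_1},\dots,D_{\ell_r}$. Use $\tn{\cdot}$ for the factor with the largest index, the $C^\alpha$ bounds for the factors applied before it, and the $C^0$ bounds for those applied after it. Apart from its scalar coefficient, the term has supremum at most
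\[
C^{r+1}\Gamma(M,b,1)^n\theta^{\max\ell_i}\leq C^{r+1}\Gamma(M,b,1)^n\theta^{(\ell_1+\dots+\ell_r)/n}.
\]
Put $\epsilon_n=c_0n^{-2}$, where $c_0$ is small. If $|1-z|<2\epsilon_n$, then $\sum_\ell|z|^\ell\theta^{\ell/n}\leq Cn$. The expansion therefore extends $Y_n$ holomorphically to this disc, with
\[
|Y_n(z)-Y_n(1)|\leq CY_n(1)\big((1+Cn|1-z|)^n-1\big)\leq\tfrac12Y_n(1).
\]
The same holds for $Y_{n+1}$. So $F_n$ is holomorphic on the disc $|1-z|<2\epsilon_n$, with a bound independent of $n$, $M$ and $b$.

\emph{Step 6: conclusion.} Take Chebyshev coefficients in $M$ on a small cube about $M_0$. All the following bounds are uniform for $b$ near $\frac12$. By Step 2, $|\hat\Gamma(\xi,z)|\leq Ce^{-c|\xi|}$ on a fixed real interval in $S$. For small $\epsilon>0$, this interval is joined to $1-\epsilon$ by a chain of $O(\log(1/\epsilon))$ discs in $S$, with radii proportional to their distance from $1$. Each application of the two-constants theorem along the chain multiplies the exponent by a fixed positive factor. Hence for some $\gamma>0$,
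\[
|\hat\Gamma(\xi,1-\epsilon)|\leq C\exp(-c\,\epsilon^\gamma|\xi|).
\]
Take $n=\lfloor|\xi|^{1/(2\gamma+1)}\rfloor$. By \eqref{ratio}, $|\hat F_n(\xi,z)|\leq Ce^{-cn}$ for $z\in[1-\epsilon_n,1-\epsilon_n/2]$. By Step 5 and \eqref{two}, rescaled to the disc $|1-z|<2\epsilon_n$, the same bound holds at $z=1$ with a smaller $c$. Using \eqref{ratio} once more, we obtain
\[
|\hat\Gamma(\xi,1)|\leq C\exp\big(-c|\xi|^{1/(2\gamma+1)}\big).
\]
So $\Gamma(M,b,1)$ is smooth in $M$, with derivatives bounded uniformly in $b$. By \eqref{limit}, this contradicts Lemma \ref{aligned}.
\end{proof}

\subsection{Proofs of main results}

\begin{proof}[Proof of Theorem \ref{main}]
(i) By Lemma \ref{dominated}, $P$ is analytic near $(\A,\dim\A)$. Since $\A$ is contracting, $P(\A,s+\epsilon)\leq\theta^\epsilon P(\A,s)$ for $\epsilon>0$. So $\partial_sP<0$, and the implicit function theorem applies.

(ii) and (iii). We begin with the last case of (iii). After relabelling, $A_1$ is $j$-proximal. Suppose that the affinity dimension is smooth near $\A$. After a perturbation we may assume that $(A_1,A_2)$ is Zariski dense and that some $A_w$ is $j$-elliptic.

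The argument of $\lambda_j(A_w)$ is not constant near $\A$. Otherwise $\lambda_j/\lambda_{j+1}$ would be a constant $\zeta\neq1$. The expression $\prod_{l,l'}(\lambda_l(A_w)-\zeta\lambda_{l'}(A_w))$ is a polynomial in the entries of the tuple, and it would vanish on an open set, hence everywhere. But it is non-zero at the tuple of identity matrices. So the argument is non-constant along some line $\A(t)$ through $\A$.

Put $p=(1,\epsilon,\dots,\epsilon)$ and $B_i(t)=p_i\wedge^jA_i(t)$. In a suitable norm, $\wedge^jA_1$ has norm equal to its spectral radius, so
\[
\Lambda(\A,e_j,p)\leq\rho(\wedge^jA_1)+C\epsilon.
\]
Fix $\epsilon$ small. By Proposition \ref{gap}(b), the family $\B(t)$ satisfies the hypotheses of Proposition \ref{rough} with $b=1$ on every sufficiently short interval about $0$. So $\Lambda(\cdot,e_j,p)$ is not $C^2$ near $\A$. This contradicts Lemma \ref{weights}(b) with $s=j$.

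For the remaining cases, note that the tuples near which the affinity dimension is not analytic, or not smooth, form a closed set. So we may assume that $\A\in\E_j$ for some $j\in\{k,k+1\}$, or that $\A\in\E_k\cap\E_{k+1}$ in the second case of (iii). We may also assume that the eigenvalues of $A_1$ have distinct moduli, apart from conjugate pairs. Then $A_1$ is either $j$-proximal or $j$-elliptic. We have just treated the first alternative, and Proposition \ref{generator} treats the second. This proves (ii), and also (iii) for $d=2$. If $\A\in\E_k\cap\E_{k+1}$, then $A_1$ is proximal at one of the two indices, since no three eigenvalues share a modulus. The case already proved then applies.

Finally, let $\dim\A=k\in\{1,\dots,d-1\}$, and suppose that the affinity dimension is $C^1$ near $\A$. By Lemma \ref{weights}(a), there is a Zariski dense $\B$ such that $P(\B,\cdot)$ is differentiable at $k$. The function $\Psi(a)=\log\Lambda(\B,a,\one)$ is convex for $a\geq0$, and it extends analytically near $e_k$ by Proposition \ref{gap}(b). The right derivative of $\log P(\B,\cdot)$ at $k$ minus the left derivative is the derivative of $\Psi$ at $e_k$ in the direction $e=e_{k+1}-2e_k+e_{k-1}$. By \eqref{ecc}, $\Psi(e_k+\alpha e)<\Psi(e_k)$ for small $\alpha>0$. By convexity this derivative is negative, which is a contradiction.
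\end{proof}

\begin{proof}[Proof of Corollary \ref{planar}]
Theorem \ref{main}(i) shows that (c) implies (a), and clearly (a) implies (b). If $\dim\A=1$, then (b) fails by the last assertion of the theorem. Suppose that $\dim\A\neq1$ and $\A\notin\D_1$. Avila's theorem, applied to the matrices $(\det A_i)^{-1/2}A_i$, gives $\A\in\overline{\E_1}$. So (b) fails by Theorem \ref{main}(iii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{hausdorff}]
Disjointness of the pieces, domination and the absence of a common invariant line all persist near $\A$. Suppose that (c) holds. The matrices of a dominated tuple are proximal, so their normalisations generate an unbounded group. They also fix each line in any invariant finite set of lines, so no such set exists. Theorem \ref{bhr} therefore gives $\hd F_\B=\dim\B$ near $\A$, and this function is analytic by Corollary \ref{planar}.

Conversely, suppose that $\B\mapsto\hd F_\B$ is smooth near $\A$. By Theorem \ref{bhr} it agrees with $\dim\B$ at all nearby Zariski dense tuples, and these are dense. Since $\dim\B$ is continuous \cite{fsh}, the two functions agree near $\A$. So (c) holds by Corollary \ref{planar}.
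\end{proof}

\begin{thebibliography}{99}

\bibitem{aby} A. Avila, J. Bochi and J.-C. Yoccoz, \emph{Uniformly hyperbolic finite-valued $SL(2,\R)$-cocycles}, Comment. Math. Helv. 85 (2010).

\bibitem{bhr} B. B\'ar\'any, M. Hochman and A. Rapaport, \emph{Hausdorff dimension of planar self-affine sets and measures}, Invent. Math. 216 (2019).

\bibitem{bl} Y. Benoist and F. Labourie, \emph{Sur les diff\'eomorphismes d'Anosov affines \`a feuilletages stable et instable diff\'erentiables}, Invent. Math. 111 (1993).

\bibitem{bd} J. Bezerra and P. Duarte, \emph{Upper bound on the regularity of the Lyapunov exponent for random products of matrices}, arXiv:2208.03575.

\bibitem{bg} J. Bochi and N. Gourmelon, \emph{Some characterizations of domination}, Math. Z. 263 (2009).

\bibitem{bggt} E. Breuillard, B. Green, R. Guralnick and T. Tao, \emph{Strongly dense free subgroups of semisimple algebraic groups}, Israel J. Math. 192 (2012).

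\bibitem{falconer} K. J. Falconer, \emph{The Hausdorff dimension of self-affine fractals}, Math. Proc. Cambridge Philos. Soc. 103 (1988).

\bibitem{fsh} D.-J. Feng and P. Shmerkin, \emph{Non-conformal repellers and the continuity of pressure for matrix cocycles}, Geom. Funct. Anal. 24 (2014).

\bibitem{glp} Y. Guivarc'h and \'E. Le Page, \emph{Spectral gap properties for linear random walks and Pareto's asymptotics for affine stochastic recursions}, Ann. Inst. Henri Poincar\'e Probab. Stat. 52 (2016).

\bibitem{hennion} H. Hennion, \emph{Sur un th\'eor\`eme spectral et son application aux noyaux lipchitziens}, Proc. Amer. Math. Soc. 118 (1993).

\bibitem{jm} N. Jurga and I. D. Morris, \emph{Analyticity of the affinity dimension for planar iterated function systems with matrices which preserve a cone}, arXiv:1904.07699.

\bibitem{kl} G. Keller and C. Liverani, \emph{Stability of the spectrum for transfer operators}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. 28 (1999).

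\bibitem{kesten} H. Kesten, \emph{Sums of stationary sequences cannot grow slower than linearly}, Proc. Amer. Math. Soc. 49 (1975).

\bibitem{morris} I. D. Morris, \emph{An inequality for the matrix pressure function and applications}, Adv. Math. 302 (2016).

\bibitem{peres} Y. Peres, \emph{Analytic dependence of Lyapunov exponents on transition probabilities}, in Lyapunov Exponents (Oberwolfach, 1990), Springer, 1991.

\bibitem{thermo} D. Ruelle, \emph{Thermodynamic Formalism}, Addison-Wesley, 1978.

\bibitem{ruelle} D. Ruelle, \emph{Analyticity properties of the characteristic exponents of random matrix products}, Adv. Math. 32 (1979).

\bibitem{siciak} J. Siciak, \emph{Separately analytic functions and envelopes of holomorphy of some lower dimensional subsets of $\C^n$}, Ann. Polon. Math. 22 (1969).

\bibitem{st} B. Simon and M. Taylor, \emph{Harmonic analysis on $SL(2,\R)$ and smoothness of the density of states in the one-dimensional Anderson model}, Comm. Math. Phys. 101 (1985).

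\bibitem{yoccoz} J.-C. Yoccoz, \emph{Some questions and remarks about $SL(2,\R)$ cocycles}, in Modern Dynamical Systems and Applications, Cambridge Univ. Press, 2004.

\end{thebibliography}

\end{document}
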